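\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{microtype}
\usepackage{xspace}
\usepackage{hyperref}

\title{Two Is the Polynomial-Time Approximation Threshold for Shortcutting Paths and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}[3]{d_{#1}({#2},{#3})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPQP}{\mathsf{BPTIME}(2^{\mathrm{polylog}\,n})}
\newcommand{\kdoat}{\textsc{$k$-doat}\xspace}

\begin{document}

\maketitle

\begin{abstract}
The \emph{metric $k$-Diameter-Optimally Augmenting Tree Problem} asks for $k$ shortcuts that minimize the diameter of a tree whose vertices are points of a metric space. Bilò, Gualà, Leucci, and Pepè Sciarria [JCSS 2025] ruled out ratios below $10/9$ for subquadratic algorithms, and gave an approximation scheme for paths when $k$ is small. A ratio of $2$ is achievable in polynomial time for every $k$.

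We show that $2$ is optimal. Unless $\NP$ has randomized quasi-polynomial-time algorithms, no polynomial-time algorithm achieves a constant ratio smaller than $2$, even if the tree is a path. For general trees this remains true when the algorithm may exceed the budget by any factor polylogarithmic in $k$. The same construction shows that $2$ is the threshold for the unweighted versions of two classical network design problems: finding a spanning subgraph with a given number of edges that minimizes the diameter [Plesník, 1981], or the sum of all distances [Johnson, Lenstra, and Rinnooy Kan, 1978].
\end{abstract}

\keywords{Tree diameter augmentation \and Hardness of approximation \and Network design \and Expander graphs}

\section{Introduction}

An instance of the \emph{metric $k$-Diameter-Optimally Augmenting Tree Problem} (metric \kdoat) consists of an $n$-vertex tree $T$, an integer $k$, and a non-negative symmetric function $c$ on the pairs of vertices that satisfies the triangle inequality. Every edge $(u,v)$, whether it belongs to $T$ or is added to it, costs $c(u,v)$. We look for a set $S$ of at most $k$ new edges, called \emph{shortcuts}, that minimizes $\diam(T+S)$. Here $\dist{H}{u}{v}$ denotes the cost of a shortest path between $u$ and $v$ in a graph $H$, and $\diam(H)=\max_{u,v}\dist{H}{u}{v}$. We write $D^*$ for the optimal diameter.

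The case $k=1$ was introduced in~\cite{GrosseGKSS19} and can be solved exactly in $O(n\log n)$ time~\cite{Wang18,Bilo22}. Larger values of $k$ were studied by Bilò, Gualà, Leucci, and Pepè Sciarria~\cite{BiloGLP25}. They proved that, for $3\le k=o(n)$, a ratio below $10/9$ requires $\Omega(n^2)$ queries to $c$. They also gave two linear-time algorithms: a $4$-approximation for $k=O(\sqrt{n/\log n})$, and a $(1+\eps)$-approximation for paths and $k=o(\sqrt{\log n})$. In polynomial time one can minimize the \emph{radius} of $T+S$ exactly~\cite{GudmundssonSY21}, and this gives a $2$-approximation of the diameter for all $k$.

A query lower bound does not constrain an algorithm that reads the whole metric. These results therefore leave open whether metric \kdoat admits a polynomial-time approximation scheme, at least on paths. The usual source of hardness for diameter augmentation is a covering problem encoded in the input graph, and such covering problems are easy on trees.

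\paragraph*{Our results.}
We determine the polynomial-time approximability of metric \kdoat. Assume that $\NP\not\subseteq\BPQP$ and let $\sigma<2$ be a constant. We prove that there is no polynomial-time $\sigma$-approximation algorithm, even when $T$ is a path (Theorem~\ref{thm:paths}). Thus paths and trees, which are separated in~\cite{BiloGLP25} for small $k$, have the same threshold when $k$ is part of the input. On trees the bound also holds against algorithms that use $k\log^C k$ shortcuts, for any constant $C$, and are compared with the optimum for $k$ shortcuts (Theorem~\ref{thm:trees}).

Our instances also settle two older problems. Given an unweighted graph and a budget on the number of edges, one wants a spanning subgraph of minimum diameter~\cite{Plesnik81}, or of minimum sum of pairwise distances~\cite{JohnsonLR78}. A suitable breadth-first search tree is a $2$-approximation for each of them (see~\cite{Wong80} for the latter). We show that neither ratio can be improved (Theorem~\ref{thm:subgraphs}).

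The factor $2$ arises as follows. In a good expander with $m$ vertices and degree $\Delta$, every step multiplies the number of reachable vertices by about $\Delta$, and the diameter is about $\log_\Delta m$. In a tree of the same degree a path first goes up and then goes down, and gains only $\sqrt\Delta$ per step on average. We hide an expander in a metric space, in such a way that it can be built within the budget if a given formula is satisfiable. If the formula is unsatisfiable, we show that \emph{every} affordable network gains only about $\sqrt\Delta$ per unit of cost, so that its diameter is about $2\log_\Delta m$. The main difficulty is that any two points may be joined: by the triangle inequality, a single shortcut can replace an arbitrarily long path. We control long shortcuts with a spectral argument, and short ones with the soundness of a constraint system.

Our reduction is randomized and takes quasi-polynomial time. We leave open whether the same bounds follow from $\mathsf{P}\neq\NP$ alone.

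\paragraph*{Other related work.}
Approximation algorithms and hardness results for augmenting general graphs can be found in~\cite{LiMS92,DemaineZ10,BiloGP12,FratiGGM15}. For the minimum-diameter subgraph problem, Plesník~\cite{Plesnik81} proved $\NP$-hardness below $5/4$ for unit lengths, and below $2$ when the edges have arbitrary lengths and prices. Minimizing the sum of distances is $\NP$-hard already for spanning trees~\cite{JohnsonLR78}, but that special case has an approximation scheme~\cite{WuLBCRT99}.

We use several known tools. Our constraint system is a variant of the algebraic PCPs of~\cite{RazS97,AroraS03}, with the zero-testing identity of~\cite{BenSassonS08}. Its analysis relies on the line-point test in the form proved in~\cite{HarshaKSS24}. Random sampling of constraints goes back to Trevisan~\cite{Trevisan01}; see also~\cite{LeeM24} and, for an application to spanners,~\cite{DinitzKR16}. Letting a vertex carry the labels of a whole ball is borrowed from Dinur's powering step~\cite{Dinur07}. Lemma~\ref{lemma:partition} is a combinatorial relative of the converse of the expander mixing lemma~\cite{BiluL06}.

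\paragraph*{Paper organization.}
Section~\ref{sec:construction} builds the hard metric from an auxiliary constraint graph. Section~\ref{sec:counting} contains the main argument, which bounds the number of close pairs when the formula is unsatisfiable. Section~\ref{sec:bounds} derives the three theorems. The auxiliary graph is constructed in Appendix~\ref{app:constraint}.

\section{The lower bound construction}\label{sec:construction}

Fix a constant $0<\eps<1$ and a positive integer constant $C$. Let $\Phi$ be a $3$-CNF formula with $N$ variables, and set
\[
\nu=3\lceil\log N\rceil+3,\qquad R=\lceil 32/\eps\rceil,\qquad g=\nu^{8C},\qquad \Delta=g^{5R}.
\]
Logarithms without a base are binary. We assume throughout that $N$ is large enough in terms of $\eps$ and $C$. Powers of $g$ will absorb all lower-order losses.

\subsection{An auxiliary constraint graph: description}

A \emph{constraint graph} is a simple graph $K$ in which each vertex $v$ has its own non-empty set $\Sigma_v$ of \emph{labels}, and each edge $(u,v)$ has two functions $\pi_{uv}$ and $\pi_{vu}$, defined on $\Sigma_u$ and $\Sigma_v$, respectively. Labels $\alpha\in\Sigma_u$ and $\beta\in\Sigma_v$ \emph{agree} if $\pi_{uv}(\alpha)=\pi_{vu}(\beta)$. A set $\Lambda$ of labels \emph{satisfies} $(u,v)$ if it contains a label of $u$ and a label of $v$ that agree. A \emph{labeling} is a set with exactly one label per vertex. We denote the all-ones matrix by $J$ and the spectral norm by $\|\cdot\|$.

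\begin{lemma}\label{lemma:host}
A randomized algorithm computes from $\Phi$, in time $2^{\mathrm{polylog}\,N}$, a constraint graph $K$ with $m$ vertices, where $\Delta^\nu\le m\le 2^{\nu^2}$, and at most $2^{g/2}$ labels in total. With probability $1-o(1)$ all of the following hold:
\begin{enumerate}[(i)]
\item every vertex has degree at most $2\Delta$;
\item the adjacency matrix $A$ of $K$ satisfies $\|A-\frac{\Delta}{m}J\|\le\sqrt{g\Delta}$;
\item $\diam(K)\le(1+\eps/2)\log_\Delta m$;
\item if $\Phi$ is satisfiable, then some labeling satisfies all edges;
\item if $\Phi$ is unsatisfiable, then every set $\Lambda$ of labels satisfies at most $g|\Lambda|$ edges.
\end{enumerate}
\end{lemma}

Notice that in (v) the set $\Lambda$ may contain many labels of some vertices and none of others. The lemma is proved in Appendix~\ref{app:constraint}. From now on we assume (i)--(v); the reduction aborts if (i) fails. We let
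\[
D=\log_\Delta m,\qquad k_0=\Delta m,\qquad \ell=(2-\eps)D.
\]
Since $D\ge\nu$, we have $R=o(D)$ and $\Delta=m^{o(1)}$. Moreover, $|E(K)|\le k_0$.

\subsection{The graph \texorpdfstring{$G$}{G}}

A \emph{view at $v\in V(K)$} is a function $w$ that assigns a label $w(u)\in\Sigma_u$ to each vertex $u$ with $\dist{K}{u}{v}\le R$. There are at most $\lambda=2^{g(3\Delta)^R}$ views at each vertex.

For every $v\in V(K)$ we create a \emph{spider} $F_v$, i.e., a tree made of $\lambda$ paths of $R$ edges that share one endvertex, its \emph{center}. We identify the views at $v$ with distinct leaves of $F_v$. Let $F$ be the forest of all $m$ spiders. The unweighted graph $G$ is obtained from $F$ by adding an edge, called a \emph{link}, between a view $w$ at $u$ and a view $w'$ at $v$ whenever
\begin{itemize}
\item $(u,v)\in E(K)$ and the labels $w(u)$ and $w'(v)$ agree, and
\item $w$ and $w'$ coincide wherever both are defined.
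\end{itemize}
As $R$ is a constant, $G$ can be built in time $2^{\mathrm{polylog}\,N}$.

The purpose of views is the following property. Let $w_0,\dots,w_j$ be a path of $j\le R$ links, where $w_i$ is a view at $v_i$. All these views are defined on $v_j$, hence
\begin{equation}\label{eq:persistence}
w_j(v_j)=w_0(v_j).
\end{equation}

\begin{lemma}\label{lemma:yes}
If $\Phi$ is satisfiable, then there is a set $S$ of at most $k_0$ links such that $\diam(F+S)\le(1+\eps)D$.
\end{lemma}
\begin{proof}
The labeling of Lemma~\ref{lemma:host}~(iv) determines one view at each vertex. The links among these views form a copy of $K$, which we take as $S$. Every vertex of a spider is within distance $2R$ of its selected view, so $\diam(F+S)\le\diam(K)+4R\le(1+\eps)D$. \qed
\end{proof}

In particular, if $G$ is disconnected we can declare $\Phi$ unsatisfiable. We therefore assume that $G$ is connected.

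\section{Counting close pairs}\label{sec:counting}

In this section $\Phi$ is unsatisfiable, and a shortcut is any pair $(x,y)$ of vertices of $G$, with cost $\dist{G}{x}{y}$. We show that $gk_0$ shortcuts leave almost all pairs of spiders at distance more than $\ell$.

\subsection{Warm-up: long shortcuts}

We would like every vertex to have few ways to take each step. This fails at hubs, but a step that offers many choices in one direction may offer few in the opposite one. The next lemma exploits this.

Let $X$ be a finite set, and let $\mathcal{F}^+$ and $\mathcal{F}^-$ be two families of subsets of $X$, each of which covers $X$. We say that $X$ is \emph{$\theta$-sparse} if, for all $a$ and $b$, a union of $a$ members of $\mathcal{F}^+$ and a union of $b$ members of $\mathcal{F}^-$ have at most $\theta\sqrt{ab}$ common elements.

\begin{lemma}\label{lemma:partition}
Let $X$ be $\theta$-sparse with $|X|<2^{2\nu^2}$. Then $X$ can be partitioned into at most $g$ classes with the following property. Each class has two numbers $p^+,p^-\ge1$ with $\sqrt{p^+p^-}\le g\theta$, such that every member of $\mathcal{F}^+$ contains at most $p^+$ elements of the class, and every member of $\mathcal{F}^-$ contains at most $p^-$.
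\end{lemma}
\begin{proof}
Let $h=2\nu^2$. Cover $X$ greedily with members of $\mathcal{F}^+$, always choosing one with the most uncovered elements. An element has \emph{out-level} $i$ if the step that covers it covers at least $2^i$ and fewer than $2^{i+1}$ new elements; thus $0\le i<h$. The elements of out-level $i$ are covered by at most $|X|/2^i$ members. Moreover, every member contains fewer than $2^{i+1}$ of them, since they are all uncovered just before the first step of level $i$. Define \emph{in-levels} in the same way using $\mathcal{F}^-$.

Let $X_{ij}$ be the set of elements with out-level $i$ and in-level $j$. If $2^{(i+j)/2}\le2h^2\theta$, we make $X_{ij}$ a class with $p^+=2^{i+1}$ and $p^-=2^{j+1}$, so that $\sqrt{p^+p^-}\le4h^2\theta\le g\theta$. Otherwise sparsity gives $|X_{ij}|\le\theta|X|/2^{(i+j)/2}\le|X|/(2h^2)$. Hence at most half of the elements remain. They form a $\theta$-sparse set, on which we repeat the procedure. After at most $h$ rounds no element remains, and we have created at most $h^3\le g$ classes. \qed
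\end{proof}

All the sets to which we apply Lemma~\ref{lemma:partition} have at most $g^2\Delta m<2^{2\nu^2}$ elements. When $X$ is a set of ordered pairs of vertices of $K$, we let $\mathcal{F}^+$ group the pairs by their first vertex and $\mathcal{F}^-$ by their second vertex.

\begin{lemma}\label{lemma:pairs}
Let $j\ge0$ and let $X$ be a set of at most $\kappa m$ ordered pairs of vertices at distance $j$ in $K$. Then $X$ is $(1+\sqrt\kappa)(g\Delta)^{j/2}$-sparse.
\end{lemma}
\begin{proof}
Let $U,U'\subseteq V(K)$ have sizes $a$ and $b$, and let $M=A-\frac\Delta mJ$. We have
\[
A^j=M^j+\frac{\Delta}{m}\sum_{i=0}^{j-1}M^iJA^{j-1-i}.
\]
The absolute values in any row of $M$ or of $A$ sum to at most $3\Delta$. Therefore $|\one_U^\top M^i\one|\le(3\Delta)^ia$ and $\one^\top A^{j-1-i}\one_{U'}\le(3\Delta)^{j-1-i}b$. Using Lemma~\ref{lemma:host}~(ii) and $j3^j\le g^j$, we get
\[
|X\cap(U\times U')|\le\one_U^\top A^j\one_{U'}\le(g\Delta)^{j/2}\sqrt{ab}+(g\Delta)^j\,\frac{ab}{m}.
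\]
The left-hand side is also at most $\kappa m$. So we may replace the last term by its minimum with $\kappa m$, and hence by their geometric mean $\sqrt\kappa\,(g\Delta)^{j/2}\sqrt{ab}$. \qed
\end{proof}

With our budget $\kappa$ is about $\Delta$. Up to powers of $g$, the two lemmas then say that a shortcut of cost $L$ offers $\Delta^{(L+1)/2}$ choices, on geometric average over its two directions. For $L>R$ this is close to the desired $\sqrt\Delta$ per unit of cost. For short shortcuts it is not, and it cannot be, since we have not yet used that $\Phi$ is unsatisfiable.

\subsection{Arbitrary shortcuts}

An \emph{arc} is an oriented edge of $K$. A \emph{marked arc} over the arc $(u,v)$ is a triple $(u,v,\zeta)$, where $\zeta$ is a common value of $\pi_{uv}$ and $\pi_{vu}$. It \emph{leaves} each label $\alpha\in\Sigma_u$ with $\pi_{uv}(\alpha)=\zeta$, and it \emph{enters} each label $\beta\in\Sigma_v$ with $\pi_{vu}(\beta)=\zeta$. For a set $X$ of marked arcs, $\mathcal{F}^+$ has one member per label, consisting of the elements of $X$ that leave it. The family $\mathcal{F}^-$ is defined likewise for entering.

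\begin{lemma}\label{lemma:marked}
If $X$ contains at most $\Delta$ marked arcs over each arc, then $X$ is $g^2\sqrt\Delta$-sparse.
\end{lemma}
\begin{proof}
Let $\Lambda^+$ and $\Lambda^-$ be sets of $a$ and $b$ labels. Let $X'$ consist of the elements of $X$ that leave a label of $\Lambda^+$ and enter a label of $\Lambda^-$. By symmetry we assume $1\le a\le b$. Over each arc, at most one marked arc leaves a given label, so $|X'|\le2\Delta a$.

Fix a power of two $\mu\le\Delta$. Consider the arcs that carry at least $\mu$ and fewer than $2\mu$ elements of $X'$, and let $X_\mu$ be the set of these elements. Choose $x,y\in(0,1]$ with $xy=1/\mu$. Sample each label of $\Lambda^+$ with probability $x$ and each label of $\Lambda^-$ with probability $y$, using independent coins (a label in both sets gets two coins). Let $\Lambda$ be the set of sampled labels.

Take $\mu$ elements of $X_\mu$ over one arc $(u,v)$. For each of them, select a label of $\Lambda^+$ that it leaves and a label of $\Lambda^-$ that it enters. These two labels agree, and different elements select different labels because their marks differ. Hence $\Lambda$ satisfies $(u,v)$ with probability at least $1-(1-1/\mu)^\mu\ge1/2$. There are at least $|X_\mu|/(2\mu)$ such arcs, and at least half as many edges. Taking expectations in Lemma~\ref{lemma:host}~(v) gives
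\[
|X_\mu|\le8\mu g\,(xa+yb).
\]
If $b\le\mu a$, we choose $x=\sqrt{b/(\mu a)}$ and $y=\sqrt{a/(\mu b)}$, and obtain $|X_\mu|\le16g\sqrt{\mu ab}$. Otherwise we choose $x=1$ and $y=1/\mu$, and obtain $|X_\mu|\le16gb$. Together with $|X_\mu|\le2\Delta a$ this yields $|X_\mu|\le\sqrt{32g\Delta ab}$.

In both cases $|X_\mu|\le16g\sqrt{\Delta ab}$. The claim follows by summing over the at most $1+\log\Delta\le g/16$ values of $\mu$. \qed
\end{proof}

Lemma~\ref{lemma:marked} limits the choices of a path only when its current label is known, and specifying a label at every step would be too expensive. By~\eqref{eq:persistence}, it is enough to specify a view once every $R$ steps. This leads to our main lemma.

\begin{lemma}\label{lemma:no}
Let $\Phi$ be unsatisfiable and let $S$ be a set of at most $gk_0$ shortcuts. There are at most $\eps m^2$ ordered pairs $(s,t)\in V(K)^2$ such that $F+S$ contains a path of cost at most $\ell$ from $F_s$ to $F_t$.
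\end{lemma}
\begin{proof}
Discard the shortcuts of cost more than $\ell$. Replace each shortcut of cost at most $R$ with the edges of a shortest path in $G$ between its endvertices. Call the remaining shortcuts \emph{long}. The resulting graph $H$ consists of $F$, at most $Rg\Delta m$ links, and at most $g\Delta m$ long shortcuts. It suffices to prove the claim for $H$.

A view is \emph{used} if it is incident to a link of $H$. Both the number of oriented links of $H$ and the number of used views are at most $2Rg\Delta m\le g^2\Delta m$. A vertex of $K$ is \emph{crowded} if it has more than $\Delta^2$ used views. An arc $(u,v)$ is \emph{heavy} if $u$ or $v$ is crowded, or if more than $\Delta$ links of $H$ join $F_u$ and $F_v$. There are at most $g^2m/\Delta$ crowded vertices, so the number of heavy arcs is at most $4\Delta\cdot g^2m/\Delta+g^2m=5g^2m$. A link of $H$ is \emph{heavy} if it lies over a heavy arc, and \emph{light} otherwise.

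\smallskip\noindent\emph{Types.}
We assign a \emph{type} to each oriented edge of $H$. Each type comes with two numbers $p^+$ and $p^-$.
\begin{itemize}
\item All edges of $F$ have the same type, with $p^+=p^-=1$.
\item By Lemma~\ref{lemma:pairs} with $j=1$ and $\kappa=5g^2$, the set of heavy arcs is $g^2\sqrt\Delta$-sparse. We partition it using Lemma~\ref{lemma:partition}. The type of a heavy link is the class of its arc.
\item A light link from a view $w$ at $u$ to a view $w'$ at $v$ defines the marked arc $(u,v,\pi_{uv}(w(u)))$, which leaves $w(u)$ and enters $w'(v)$. By Lemma~\ref{lemma:marked}, the set of these marked arcs is $g^2\sqrt\Delta$-sparse. We partition it using Lemma~\ref{lemma:partition}. The type of a light link is the class of its marked arc.
\item For each integer $0\le j\le\ell$, consider the pairs $(u,v)$ with $\dist{K}{u}{v}=j$ such that a long shortcut goes from $F_u$ to $F_v$. By Lemma~\ref{lemma:pairs} with $\kappa=2g\Delta$, they form a $g\sqrt\Delta\,(g\Delta)^{j/2}$-sparse set. We partition it using Lemma~\ref{lemma:partition}. The type of a long shortcut is the class of its pair.
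\end{itemize}
There are at most $1+(\ell+3)g<g^2$ types. A long shortcut of cost $L$ has $L>R$ and $L\ge j$, because a path in $G$ projects to a walk in $K$. It follows that the type of every oriented edge of cost $L$ satisfies
\begin{equation}\label{eq:rate}
\sqrt{p^+p^-}\le\big(g^3\Delta^{1/2+1/R}\big)^L.
\end{equation}

\noindent\emph{Patterns and blocks.}
The \emph{pattern} of a path is the sequence of the types of its edges. Since every edge costs at least $1$, the simple paths of cost at most $\ell$ have at most $g^{2\ell}$ patterns. Fix the pattern of one such path, and let $p_i^+,p_i^-$ be the numbers of its $i$-th type.

Cut each maximal run of consecutive links into \emph{blocks} of $R$ links, the last of which may be shorter. The positions of the blocks depend only on the pattern. Between two consecutive runs, a simple path either uses a long shortcut or travels in $F$ between two distinct leaves of a spider. In both cases it pays at least $R$. Hence every block, except the last one of the path, either has $R$ links or is directly followed by such a stretch. The number of blocks is therefore $b\le\ell/R+1$.

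\smallskip\noindent\emph{Counting.}
We encode the sequence of spiders visited by a path with the fixed pattern. We first specify the initial spider and then process the edges in order. Just before the first light link of a block, we also specify the current view. This is a used view at a known vertex that is not crowded, so there are at most $\Delta^2$ choices.

Suppose that the $i$-th edge starts in $F_u$. We claim that the information specified so far leaves at most $p_i^+$ choices for the next spider. An edge of $F$ does not change the spider. For a heavy link or a long shortcut, the class contains at most $p_i^+$ pairs with first vertex $u$. For a light link, let $w$ be the view specified in its block. By~\eqref{eq:persistence}, the current view assigns the label $w(u)$ to $u$, and at most $p_i^+$ marked arcs of the class leave this label.

Thus at most $m\Delta^{2b}\prod_ip_i^+$ pairs $(s,t)$ are joined by a path with the fixed pattern. We can also process the path backwards, specifying the view at which the last light link of each block ends. This gives the bound $m\Delta^{2b}\prod_ip_i^-$. By~\eqref{eq:rate}, the geometric mean of the two bounds is at most
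\[
m\,\Delta^{2+2\ell/R}\big(g^3\Delta^{1/2+1/R}\big)^{\ell}.
\]
We sum over all patterns and use $g^5=\Delta^{1/R}$ and $R\ge32/\eps$. The number of pairs is at most
\[
m\,\Delta^{2+(1/2+4/R)\ell}=\Delta^2\,m^{1+(1/2+4/R)(2-\eps)}\le\Delta^2\,m^{2-\eps/4}.
\]
Since $\Delta=m^{o(1)}$, this is at most $\eps m^2$. \qed
\end{proof}

\section{Tight approximation bounds}\label{sec:bounds}

In each reduction below, the optimal values for satisfiable and unsatisfiable formulas lie on opposite sides of two known thresholds whose ratio tends to $2$ as $\eps\to0$. Given $\sigma<2$, we choose $\eps$ so that this ratio exceeds $\sigma$. A polynomial-time $\sigma$-approximation algorithm then decides $\Phi$ in time $2^{\mathrm{polylog}\,N}$ with error probability $o(1)$. So it suffices to establish the gaps.

\subsubsection{Trees.}

We first recall the upper bound. It follows from~\cite{GudmundssonSY21}, and we include a short proof for completeness.

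\begin{lemma}\label{lemma:upper}
Metric \kdoat has a polynomial-time $2$-approximation algorithm.
\end{lemma}
\begin{proof}
Root $T$ at any vertex $s$ and let $c(s,s)=0$. Given $\rho$, define $U_v=\{x\mid c(s,x)+\dist{T}{x}{v}\le\rho\}$ for each $v$ with $\dist{T}{s}{v}>\rho$. By the triangle inequality, moving $x$ towards $v$ does not increase the sum, so each non-empty $U_v$ induces a subtree. A minimum hitting set of a family of subtrees is found by repeatedly taking the deepest root of a subtree that is not yet hit.

For $\rho=D^*$ there is a hitting set of size at most $k$: take the lower endvertices of the shortcuts in a shortest-path tree from $s$ of an optimally augmented tree. We find the smallest $\rho$ that admits a hitting set of size at most $k$ among the $O(n^2)$ values $c(s,x)+\dist{T}{x}{v}$, and we join $s$ to this set. All vertices are then within distance $\rho\le D^*$ of $s$. \qed
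\end{proof}

\begin{theorem}\label{thm:trees}
Let $\sigma<2$ and $C\ge1$ be constants. Unless $\NP\subseteq\BPQP$, no polynomial-time algorithm for metric \kdoat always returns a set $S$ with $|S|\le k\log^Ck$ and $\diam(T+S)\le\sigma D^*$ for all $k\ge2$.
\end{theorem}
\begin{proof}
We may assume that $C$ is an integer. The tree $T$ consists of $F$ and a new vertex $o$ adjacent to all spider centers. For $x,y\in V(G)$ we set
\begin{equation}\label{eq:cost}
c(x,y)=\min\{\dist{G}{x}{y},\,2\lceil D\rceil\}
\end{equation}
and $c(o,x)=\lceil D\rceil$. This is a metric. Let $k=k_0$, and notice that $\log^Ck\le(2\nu^2)^C\le g$.

If $\Phi$ is satisfiable, then $D^*\le(1+\eps)D$ by Lemma~\ref{lemma:yes}, since $o$ is within distance $\lceil D\rceil+R$ of every vertex. Suppose that $\Phi$ is unsatisfiable. A path of cost at most $\ell$ between two vertices of $G$ avoids $o$, and it uses only shortcuts $(x,y)$ with $c(x,y)=\dist{G}{x}{y}$. By Lemma~\ref{lemma:no}, every set $S$ of at most $gk$ shortcuts has $\diam(T+S)>(2-\eps)D$. \qed
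\end{proof}

\subsubsection{Paths.}

A path cannot contain the spiders, so their edges must be paid for with shortcuts. This raises the budget far above $gk_0$. The next lemma shows that the additional edges are of no help, because they are needed just to keep the graph connected. Let $n_0=|V(G)|$, so that $F$ has $n_0-m$ edges.

\begin{lemma}\label{lemma:connected}
Let $\Phi$ be unsatisfiable. Let $H$ be a connected graph on $V(G)$ with at most $n_0-m+k_0$ edges, where each edge $(x,y)$ costs $\dist{G}{x}{y}$. Then at most $\eps n_0^2$ ordered pairs of vertices are at distance at most $\ell$ in $H$.
\end{lemma}
\begin{proof}
Choose one \emph{terminal} vertex in each spider. As long as possible, delete a non-terminal vertex of degree $1$ or $2$. In the latter case also join its two neighbors $x$ and $y$ by an edge of cost $\dist{G}{x}{y}$, unless they are already adjacent. These operations preserve connectivity. They increase neither the distances between terminals nor the number of edges minus the number of vertices.

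Suppose that $e$ edges and $n'$ non-terminals remain. Then $e\le n'+k_0$ and $2e\ge3n'$, hence $e\le3k_0$. We apply Lemma~\ref{lemma:no} to the remaining edges. It shows that at most $\eps m^2$ ordered pairs of terminals, including the pairs of equal terminals, are at distance at most $\ell$ in $H$. All spiders have the same size, so the claim follows by choosing the terminals independently and uniformly at random. \qed
\end{proof}

\begin{theorem}\label{thm:paths}
Let $\sigma<2$ be a constant. Unless $\NP\subseteq\BPQP$, metric \kdoat has no polynomial-time $\sigma$-approximation algorithm, even if $T$ is a path and all costs are positive integers of value $O(\log n)$.
\end{theorem}
\begin{proof}
Let $V(G)=\{x_1,\dots,x_{n_0}\}$ and let $O=\{o_1,\dots,o_{n_0}\}$ be a set of new vertices. The costs inside $V(G)$ are given by~\eqref{eq:cost}. Pairs inside $O$ cost $1$, and pairs in $V(G)\times O$ cost $\lceil D\rceil$. This is a metric. The path is $T=\langle x_1,o_1,x_2,o_2,\dots,x_{n_0},o_{n_0}\rangle$, and the budget is
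\[
k=(n_0-m+k_0)+(n_0-1).
\]

If $\Phi$ is satisfiable, we add the edges of $F$, the links of Lemma~\ref{lemma:yes}, and a star on $O$. Any $o_i$ reaches any $x_j$ through $o_j$ at cost at most $2+\lceil D\rceil$. Hence $D^*\le(1+\eps)D$.

Let $\Phi$ be unsatisfiable, and suppose that $\diam(T+S)\le\ell$ for some $S$ with $|S|\le k$. Every edge of $T$ crosses between $V(G)$ and $O$, and two crossings cost more than $\ell$. So any two vertices on the same side are joined by a path of cost at most $\ell$ that consists of shortcuts within that side. In particular, at least $n_0-1$ shortcuts lie inside $O$. The shortcuts inside $V(G)$ of cost at most $\ell$ then form a connected graph on $V(G)$ with at most $n_0-m+k_0$ edges and diameter at most $\ell$. Their costs are distances in $G$, which contradicts Lemma~\ref{lemma:connected}. \qed
\end{proof}

If zero costs are allowed, Theorem~\ref{thm:paths} also holds for $k\le2^{\log^\delta n}$, for any constant $\delta>0$. Indeed, we can append to $T$ a quasi-polynomially long chain of copies of its last vertex, at mutual cost $0$, without changing the optimum.

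\subsubsection{Spanning subgraphs.}

Consider a connected unweighted graph with $n$ vertices and a budget of at least $n-1$ edges. Any breadth-first search tree has at most twice the diameter of the graph. If its root $s$ minimizes $\sum_vd(s,v)$, then its sum of distances over all ordered pairs is at most $2n\sum_vd(s,v)\le2\sum_{u,v}d(u,v)$~\cite{Wong80}. These algorithms ignore the entire budget beyond $n-1$, and yet their ratio is optimal.

\begin{theorem}\label{thm:subgraphs}
Let $\sigma<2$ be a constant. Unless $\NP\subseteq\BPQP$, there is no polynomial-time $\sigma$-approximation algorithm for finding, in an unweighted graph, a spanning subgraph with at most a given number of edges and minimum diameter. The same holds for minimizing the sum of all pairwise distances.
\end{theorem}
\begin{proof}
Take the graph $G$ with budget $n_0-m+k_0$. If $\Phi$ is satisfiable, Lemma~\ref{lemma:yes} gives a solution with diameter at most $(1+\eps)D$ and sum of distances at most $(1+\eps)Dn_0^2$. Otherwise, by Lemma~\ref{lemma:connected}, every solution has diameter more than $(2-\eps)D$ and sum of distances at least $(1-\eps)(2-\eps)Dn_0^2$. \qed
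\end{proof}

\begin{thebibliography}{99}

\bibitem{AroraS03}
Arora, S., Sudan, M.: Improved low-degree testing and its applications. Combinatorica 23(3) (2003)

\bibitem{BenSassonS08}
Ben-Sasson, E., Sudan, M.: Short PCPs with polylog query complexity. SIAM J. Comput. 38(2) (2008)

\bibitem{Bilo22}
Bilò, D.: Almost optimal algorithms for diameter-optimally augmenting trees. Theor. Comput. Sci. 931 (2022)

\bibitem{BiloGLP25}
Bilò, D., Gualà, L., Leucci, S., Pepè Sciarria, L.: Finding diameter-reducing shortcuts in trees. J. Comput. Syst. Sci. 153, 103658 (2025). arXiv:2305.17385

\bibitem{BiloGP12}
Bilò, D., Gualà, L., Proietti, G.: Improved approximability and non-approximability results for graph diameter decreasing problems. Theor. Comput. Sci. 417 (2012)

\bibitem{BiluL06}
Bilu, Y., Linial, N.: Lifts, discrepancy and nearly optimal spectral gap. Combinatorica 26(5) (2006)

\bibitem{DemaineZ10}
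Demaine, E.D., Zadimoghaddam, M.: Minimizing the diameter of a network using shortcut edges. In: SWAT (2010)

\bibitem{DinitzKR16}
Dinitz, M., Kortsarz, G., Raz, R.: Label cover instances with large girth and the hardness of approximating basic $k$-spanner. ACM Trans. Algorithms 12(2) (2016)

\bibitem{Dinur07}
Dinur, I.: The PCP theorem by gap amplification. J. ACM 54(3) (2007)

\bibitem{FratiGGM15}
Frati, F., Gaspers, S., Gudmundsson, J., Mathieson, L.: Augmenting graphs to minimize the diameter. Algorithmica 72(4) (2015)

\bibitem{GrosseGKSS19}
Große, U., Knauer, C., Stehn, F., Gudmundsson, J., Smid, M.: Fast algorithms for diameter-optimally augmenting paths and trees. Int. J. Found. Comput. Sci. 30(2) (2019)

\bibitem{GudmundssonSY21}
Gudmundsson, J., Sha, Y., Yao, F.: Augmenting graphs to minimize the radius. In: ISAAC. LIPIcs 212, 45:1--45:20 (2021)

\bibitem{HarshaKSS24}
Harsha, P., Kumar, M., Saptharishi, R., Sudan, M.: An improved line-point low-degree test. In: FOCS (2024). arXiv:2311.12752

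\bibitem{JohnsonLR78}
Johnson, D.S., Lenstra, J.K., Rinnooy Kan, A.H.G.: The complexity of the network design problem. Networks 8(4) (1978)

\bibitem{LeeM24}
Lee, E., Manurangsi, P.: Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs. In: ITCS (2024). arXiv:2309.04099

\bibitem{LiMS92}
Li, C.L., McCormick, S.T., Simchi-Levi, D.: On the minimum-cardinality-bounded-diameter and the bounded-cardinality-minimum-diameter edge addition problems. Oper. Res. Lett. 11(5) (1992)

\bibitem{Plesnik81}
Plesník, J.: The complexity of designing a network with minimum diameter. Networks 11(1) (1981)

\bibitem{RazS97}
Raz, R., Safra, S.: A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In: STOC (1997)

\bibitem{Trevisan01}
Trevisan, L.: Non-approximability results for optimization problems on bounded degree instances. In: STOC (2001)

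\bibitem{Tropp12}
Tropp, J.A.: User-friendly tail bounds for sums of random matrices. Found. Comput. Math. 12(4) (2012)

\bibitem{Wang18}
Wang, H.: An improved algorithm for diameter-optimally augmenting paths in a metric space. Comput. Geom. 75 (2018)

\bibitem{Wong80}
Wong, R.T.: Worst-case analysis of network design problem heuristics. SIAM J. Algebraic Discrete Methods 1(1) (1980)

\bibitem{WuLBCRT99}
Wu, B.Y., Lancia, G., Bafna, V., Chao, K.M., Ravi, R., Tang, C.Y.: A polynomial-time approximation scheme for minimum routing cost spanning trees. SIAM J. Comput. 29(3) (1999)

\end{thebibliography}

\newpage
\appendix

\section{An auxiliary constraint graph: construction}\label{app:constraint}

In this appendix we prove Lemma~\ref{lemma:host}. We first build a weighted constraint system on a complete graph, and then we sample $K$ from it. The sampling requires both the soundness and the second eigenvalue of the system to be much smaller than the inverse of the bit length of a label. This is why we use low-degree polynomials.

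Let $\gamma=\Delta^{-4}$ and $\eta=\Delta^{-5}$. Let $\F$ be the field with $q$ elements, where $q$ is a prime in $[\Delta^{c_0},2\Delta^{c_0}]$ and $c_0$ is a sufficiently large absolute constant. A polynomial has \emph{low degree} if its total degree is at most $2\nu$.

\subsection{The line-point test}

A \emph{line table} assigns a low-degree univariate polynomial $h_L$ to each line $L$ of $\F^\nu$. In the next two statements $L$ is a uniformly random line and $x$ is a uniformly random point of $L$. We use the main theorem of~\cite{HarshaKSS24}, which we state for our dimension and degree.

\begin{theorem}[\cite{HarshaKSS24}]\label{thm:ldt}
There is an absolute constant $\tau>0$ such that the following holds whenever $\eta_1>\eta_0>(2\nu/q)^\tau$. If a function $f:\F^\nu\to\F$ and a line table satisfy $\Pr[h_L(x)=f(x)]\ge\eta_1$, then some low-degree polynomial coincides with $f$ on at least an $\eta_1-\eta_0$ fraction of $\F^\nu$.
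\end{theorem}

We need its standard list-decoding form.

\begin{corollary}\label{cor:list}
For every $f:\F^\nu\to\F$ there is a list $\mathcal{P}$ of at most $8/\eta$ low-degree polynomials such that, for every line table,
\[
\Pr\big[h_L(x)=f(x)\text{ and }f(x)\notin\{P(x)\mid P\in\mathcal{P}\}\big]\le\eta.
\]
\end{corollary}
\begin{proof}
Let $\mathcal{P}$ contain the low-degree polynomials that coincide with $f$ on at least an $\eta/4$ fraction of the points. Two of them coincide with each other on at most a $2\nu/q\le\eta^2/64$ fraction. If there were $8/\eta$ of them, inclusion-exclusion would give $1\ge2-1/2$. Hence $|\mathcal{P}|\le8/\eta$.

Let $U$ be the set of points where $f$ coincides with a member of $\mathcal{P}$. Define $f'(x)=x_1^{2\nu+1}$ on $U$ and $f'(x)=f(x)$ elsewhere. Every low-degree polynomial coincides with $f'$ on at most a $(2\nu+1)/q+\eta/4<\eta/2$ fraction of the points. Theorem~\ref{thm:ldt} with $\eta_1=\eta$ and $\eta_0=\eta/2$ gives $\Pr[h_L(x)=f'(x)]<\eta$, which implies the claim. \qed
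\end{proof}

\subsection{A weighted constraint system}

\begin{lemma}\label{lemma:dense}
In time $2^{\mathrm{polylog}\,N}$ we can compute a complete constraint graph on a set $V$ of $m$ vertices, where $\Delta^\nu\le m\le2^{\nu^2}$, with at most $2^{g/2}$ labels, and a symmetric stochastic $m\times m$ matrix $W$, such that:
\begin{enumerate}[(a)]
\item $\|W-J/m\|\le\gamma$, and all entries of $W$ are at least $\gamma/(2m)$;
\item if $\Phi$ is satisfiable, then some labeling satisfies all pairs;
\item if $\Phi$ is unsatisfiable, then for every labeling the sum of $W_{uv}$ over the satisfied ordered pairs $u\neq v$ is at most $\gamma m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Arithmetization.}
Let $r=\lceil\log N\rceil$ and index the variables of $\Phi$ by strings in $\{0,1\}^r$. Write a point of $\F^\nu$ as $z=(a_1,a_2,a_3,s_1,s_2,s_3)$, with $a_j\in\F^r$ and $s_j\in\F$, and let $\psi_j(z)=(a_j,0,\dots,0)\in\F^\nu$. A Boolean point $z$ encodes the clause ``for some $j$, variable $a_j$ has value $s_j$''. Let $\chi$ be the multilinear polynomial that is $1$ on the Boolean points encoding clauses of $\Phi$ and $0$ on the other Boolean points.

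Consider the following equations in the $2\nu+1$ unknown polynomials $P$, $Q_1,\dots,Q_\nu$, and $Z_0,\dots,Z_{\nu-1}$, where $Z_\nu=0$:
\begin{equation}\label{eq:system}
\begin{aligned}
Z_0(z)&=\chi(z)\prod\nolimits_{j=1}^3\big(P(\psi_j(z))-s_j\big),\\
Z_{i-1}(z)&=Z_i(z)+(z_i^2-z_i)\,Q_i(z)\qquad(1\le i\le\nu).
\end{aligned}
\end{equation}
If $\Phi$ is satisfiable, they have a low-degree solution. Let $P$ be the multilinear extension, in the first $r$ variables, of a satisfying assignment. Then $Z_0$ has degree at most $\nu+3r\le2\nu$ and vanishes on $\{0,1\}^\nu$. Let $Q_i$ and $Z_i$ be the quotient and the remainder of $Z_{i-1}$ divided by $z_i^2-z_i$. The last remainder is multilinear and vanishes on $\{0,1\}^\nu$, so it is $0$.

Conversely, in any solution $Z_0$ vanishes on $\{0,1\}^\nu$. Thus every clause has an index $j$ with $P(\psi_j(z))=s_j$. Setting variable $a$ to $1$ exactly when $P(a,0,\dots,0)=1$ satisfies $\Phi$.

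\smallskip\noindent\emph{Vertices and labels.}
Let $V=(\F^\nu)^3$. For $v=(z,y_1,y_2)$ define the linear map $\phi_v:\F^6\to\F^\nu$ by
\[
\phi_v(t)=t_1\psi_1(z)+t_2\psi_2(z)+t_3\psi_3(z)+t_4z+t_5y_1+t_6y_2.
\]
A label of $v$ is a tuple $\alpha$ with one low-degree polynomial $\alpha_I$ in six variables for each unknown $I$. We require that~\eqref{eq:system} holds at the point $z$ when $P(\psi_j(z))$ is read as $\alpha_P(e_j)$ and every other value $I(z)$ is read as $\alpha_I(e_4)$. Here $e_1,\dots,e_6$ is the standard basis. Labels exist: take $\alpha_P=s_1$ and let the other components be $0$.

We have $m=q^{3\nu}=2^{O(\nu\log\nu)}$, and there are $2^{O(\nu^7\log\nu)}\le2^{g/2}$ labels.

Let $\Theta=\{t\in\F^6\mid(t_5,t_6)\neq(0,0)\}$. For $u\neq v$, list the pairs $(t,t')\in\Theta^2$ with $\phi_u(t)=\phi_v(t')$. Let $\pi_{uv}(\alpha)$ be the corresponding list of values $\alpha(t)$, and let $\pi_{vu}(\beta)$ be the list of values $\beta(t')$. Composing a low-degree solution of~\eqref{eq:system} with the maps $\phi_v$ proves~(b).

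\smallskip\noindent\emph{Weights.}
Choose $v\in V$ and $t\in\Theta$ uniformly and let $x=\phi_v(t)$. The point $x$ is uniform in $\F^\nu$. Let $W_0$ be the matrix of the walk on $V$ that moves from $v$ to $x$ and then resamples $(v,t)$ conditioned on $x$. We set $W=(1-\gamma/2)W_0+(\gamma/2)J/m$. All these objects can be computed by enumeration within the stated time.

We have $W_0=BB^*$, where $(Bf)(v)=\mathbb{E}_t[f(\phi_v(t))]$ and the adjoint is taken w.r.t.\ the uniform measures. So $W_0$ is symmetric and has the same non-zero eigenvalues as $B^*B$. The latter is the walk from $\phi_v(t)$ to $\phi_v(t')$, for uniform $v$ and independent uniform $t,t'\in\Theta$. With probability $q/(q+1)$ the vectors $(t_5,t_6)$ and $(t'_5,t'_6)$ are linearly independent, and then the two points are independent. In the remaining case each point is still uniform. Hence $B^*B$ has norm at most $1/(q+1)\le\gamma$ on the functions of mean zero. This proves~(a).

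\smallskip\noindent\emph{Soundness.}
Suppose that a labeling $(\alpha^v)_{v\in V}$ satisfies pairs of total weight more than $\gamma m$. We show that $\Phi$ is satisfiable. The satisfied pairs have $W_0$-weight more than $\gamma m/2$. So two independent samples $(v,t)$ and $(v',t')$, conditioned on the same random $x$, have $\alpha^v(t)=\alpha^{v'}(t')$ with probability more than $\gamma/2$. Let $f(x)\in\F^{2\nu+1}$ be the most likely value of $\alpha^v(t)$ given $x$. Then
\begin{equation}\label{eq:agreement}
\Pr\big[\alpha^v(t)=f(x)\big]>\gamma/2.
\end{equation}
For each unknown $I$, let $\mathcal{P}_I$ be the list of Corollary~\ref{cor:list} for the component $f_I$. We bound three bad events.
\begin{enumerate}
\item \emph{For some $I$ we have $\alpha^v_I(t)=f_I(x)$, but no member of $\mathcal{P}_I$ takes this value at $x$.} We can generate $t$ as $t'+\xi t''$, where $\xi\in\F$ is uniform and $t',t''\in\F^6$ are uniform subject to $(t'_5,t'_6)$ and $(t''_5,t''_6)$ being linearly independent. Then $\phi_v(t')$ and $\phi_v(t'')$ are independent and uniform. Unless $\phi_v(t'')=0$, they define a uniform line on which $x$ is a uniform point. The map $\xi\mapsto\alpha^v_I(t'+\xi t'')$ is a low-degree polynomial on this line, chosen independently of $\xi$. We apply Corollary~\ref{cor:list} to the table that maximizes the probability of the event on each line. Summing over $I$, the event has probability at most $(2\nu+1)(\eta+q^{-\nu})$.
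\item \emph{For some $I$ and some $\hat I\in\mathcal{P}_I$, the polynomials $\alpha^v_I$ and $\hat I\circ\phi_v$ are distinct but coincide at $t$.} By the Schwartz--Zippel lemma and $|\Theta|\ge q^6/2$, this has probability at most $(2\nu+1)(8/\eta)(4\nu/q)$.
\item \emph{Some equation of~\eqref{eq:system}, with its unknowns replaced by members of their lists, holds at the first component $z$ of $v$ but not identically.} Each equation has at most three unknowns, and its degree after the substitution is at most $7\nu$. So this has probability at most $(\nu+1)(8/\eta)^3(7\nu/q)$.
\end{enumerate}
For $c_0$ large enough the three bounds sum to $O(\nu\eta)<\gamma/2$. By~\eqref{eq:agreement}, some pair $(v,t)$ has $\alpha^v(t)=f(x)$ and avoids all three events. As it avoids the first two, each $\alpha^v_I$ equals $\hat I\circ\phi_v$ for some $\hat I\in\mathcal{P}_I$. Since $\alpha^v$ is a label, the polynomials $\hat I$ satisfy~\eqref{eq:system} at $z$. As the third event does not occur, they satisfy~\eqref{eq:system} identically. Hence $\Phi$ is satisfiable, which proves~(c). \qed
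\end{proof}

\subsection{Proof of Lemma~\ref{lemma:host}}

Take the system of Lemma~\ref{lemma:dense}. By (a), every entry of $W$ is at most $1/m+\gamma\le2\gamma$. We obtain $K$ by keeping each unordered pair $u\neq v$ independently with probability $\Delta W_{uv}$. Property~(iv) follows from~(b). We show that each of the other properties holds with probability $1-o(1)$.

\smallskip\noindent\emph{Property (i).}
Each expected degree lies in $[\Delta-1,\Delta]$, and $\log m=o(\Delta)$. By the Chernoff bound, with probability $1-o(1)$ all degrees lie in $[\Delta/2,2\Delta]$.

\smallskip\noindent\emph{Property (ii).}
We use the matrix Bernstein inequality~\cite{Tropp12}: if $Y_i$ are independent symmetric $m\times m$ matrices of mean zero with $\|Y_i\|\le1$ and $\|\sum_i\mathbb{E}[Y_i^2]\|\le\Delta$, then
\[
\Pr\Big[\big\|\textstyle\sum_iY_i\big\|\ge t\Big]\le2m\exp\Big(-\dfrac{t^2}{2\Delta+2t/3}\Big).
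\]
It applies to $A-\mathbb{E}[A]$, with one summand per pair. For $t=\sqrt{g\Delta}/2$ the bound is $2m\,e^{-\Omega(g)}=o(1)$. The matrix $\mathbb{E}[A]$ is $\Delta W$ with its diagonal removed, so $\|\mathbb{E}[A]-\frac\Delta mJ\|\le3\Delta\gamma\le1$. Property~(ii) follows.

\smallskip\noindent\emph{Property (v).}
Let $\Phi$ be unsatisfiable and fix a non-empty set $\Lambda$ of labels. We bound the expected number of edges of $K$ that it satisfies. At most $|\Lambda|/\Delta$ vertices have more than $\Delta$ labels in $\Lambda$. The pairs containing such a vertex contribute at most $|\Lambda|$ to the expectation.

Let $U$ be the set of vertices with at least one and at most $\Delta$ labels in $\Lambda$. Let $\omega$ be the weight of the ordered pairs inside $U$ that are satisfied by $\Lambda$. Picking a random label of $\Lambda$ at each vertex of $U$ and applying~(c) gives $\omega\le\Delta^2\gamma m$. By~(a) we also have $\omega\le\gamma|U|+|U|^2/m$. Therefore
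\[
\omega\le\gamma|U|+\min\{\Delta^2\gamma m,\,|U|^2/m\}\le(\gamma+\Delta\sqrt\gamma)\,|U|\le2|\Lambda|/\Delta.
\]
So the number of satisfied edges is a sum of independent indicators with mean at most $3|\Lambda|$. Such a sum is at least $t$ with probability at most $2^{-t}$ whenever $t$ is at least six times its mean. There are at most $2^{gj/2}$ sets of $j$ labels. Hence (v) fails with probability at most $\sum_{j\ge1}2^{gj/2}2^{-gj}=o(1)$.

\smallskip\noindent\emph{Property (iii).}
By~(a), a set $U$ of at most $m/\Delta$ vertices spans at most $\Delta(\gamma|U|+|U|^2/m)\le2|U|$ edges in expectation. The same union bound shows that, with probability $1-o(1)$, every such set spans at most $g|U|$ edges. Let $\mathcal{E}$ be the event that this holds and that all degrees lie in $[\Delta/2,2\Delta]$.

Let $\rho=\lceil(1/2+\eps/8)D\rceil$, and let $U_i$ be the ball of radius $i$ around some vertex. Under $\mathcal{E}$ we have $|U_\rho|\le(3\Delta)^\rho\le m/\Delta$. For $i<\rho$ the ball $U_{i+1}$ spans at least $\Delta|U_i|/4$ edges, so
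\[
|U_{i+1}|\ge\frac{\Delta}{4g}\,|U_i|\ge\Delta^{1-1/R}\,|U_i|.
\]
Hence the sphere $U_\rho\setminus U_{\rho-1}$ has at least $\frac12\Delta^{(1-1/R)\rho}\ge m^{1/2+\eps/16}$ vertices. Call a sphere of at least this last size \emph{large}.

Now fix two vertices $u$ and $v$, without conditioning on $\mathcal{E}$. Reveal their balls of radius $\rho$ by breadth-first search. This inspects only pairs with an endvertex at distance less than $\rho$ from $u$ or from $v$. If the two balls are disjoint, no pair between the two spheres has been inspected, and each such pair is an edge independently with probability at least $\Delta\gamma/(2m)$. So the probability that the balls are disjoint, both spheres are large, and no edge joins the spheres is at most
\[
\exp\big(-m^{\eps/8}/(2\Delta^3)\big)=o(m^{-2}).
\]
With probability $1-o(1)$ this happens for no pair $u,v$, and $\mathcal{E}$ holds. In that case $\diam(K)\le2\rho+1\le(1+\eps/2)D$. \qed

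\end{document}
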